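\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a weak version of Brouwer's Laplacian inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a graph whose Laplacian matrix $L(G)$ has eigenvalues $\lambda_1(L(G))\ge\cdots\ge\lambda_{|V|}(L(G))$. Lew proved that the first $k$ of these eigenvalues add up to at most $|E|+k^2+15k\log k+65k$. We give a one-page, self-contained proof of the stronger bound
\[
    \sum_{i=1}^k\lambda_i(L(G))\le |E|+\binom{k+1}{2}+k,
\]
for all $1\le k\le |V|$. This is within $k$ of the sharp bound, which was conjectured by Brouwer and which Kothari and Tudose deduced from the Grone--Merris--Bai theorem. Our proof uses only the spectral theorem and one inequality in three real variables, obtained by completing a square.
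\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Its \emph{Laplacian matrix} $L(G)$ is the diagonal matrix of vertex degrees minus the adjacency matrix. Equivalently, $L(G)$ is the symmetric matrix satisfying
\begin{equation}\label{eq:form}
    x^TL(G)x=\sum_{\{u,v\}\in E}\big(x(u)-x(v)\big)^2
\end{equation}
for all $x\in\mathbb{R}^V$. We list its eigenvalues as $\lambda_1(L(G))\ge\cdots\ge\lambda_{|V|}(L(G))$.

Brouwer (see \cite{BH,HMT}) conjectured that
\begin{equation}\label{eq:brouwer}
    \sum_{i=1}^k\lambda_i(L(G))\le |E|+\binom{k+1}{2}
\end{equation}
for all $1\le k\le |V|$. The subject of this note is the following weak form of \eqref{eq:brouwer}, which is the main theorem of \cite{Lew24} (the logarithm is to base $e$).

\begin{theorem}[Lew {\cite[Theorem 1.3]{Lew24}}]\label{thm:lew}
For every graph $G=(V,E)$ and every $1\le k\le |V|$,
\[
    \sum_{i=1}^k\lambda_i(L(G))\le |E|+k^2+15k\log k+65k.
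\]
\end{theorem}

The original proof passes to a subgraph of low partition density, describes its structure using matching theory, and then splits it into few star forests using results of Alon, McDiarmid and Reed \cite{AMR}.

Several later results imply Theorem \ref{thm:lew}. In \cite{Lew25}, Lew obtained the bound $|E|+k^2$ by combining an estimate in terms of the $2k$ largest degrees with the Grone--Merris--Bai theorem \cite{Bai}, which says that the Laplacian spectrum is majorized by the conjugate degree sequence. In \cite{Lew26}, he obtained $|E|+\binom{k}{2}+(4k-2)\sqrt{k}$, using additive compound matrices and a reduction to stars and matchings. Bakshi, Basu, Kothari and Li \cite{BBKL} lowered the coefficient of $k^{3/2}$ from $4$ to $4/3$ by an induction on exterior powers. Finally, Kothari and Tudose \cite{KT} proved \eqref{eq:brouwer} itself. Their argument depends on the Grone--Merris--Bai theorem for split graphs, which is the hard case of Bai's proof.

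We prove the following bound directly, using none of these results.

\begin{theorem}\label{thm:main}
For every graph $G=(V,E)$ and every $1\le k\le |V|$,
\[
    \sum_{i=1}^k\lambda_i(L(G))\le |E|+\binom{k+1}{2}+k.
\]
\end{theorem}

Since $\binom{k+1}{2}\le k^2$ for all $k\ge 1$, Theorem \ref{thm:lew} follows at once. Theorem \ref{thm:main} is of course also a consequence of \eqref{eq:brouwer}, so our contribution lies in the proof.

We start as Kothari and Tudose do in \cite[Section 5]{KT}: we express the eigenvalue sum through the orthogonal projection $P$ onto the span of the top $k$ eigenvectors, and bound the resulting sum over edges by a sum over all pairs of vertices. The use of projections for eigenvalue sums goes back to Fan \cite{Fan}. Summing a scalar inequality over the entries of a projection is also a known technique; see, for example, Sivashankar's work on adjacency eigenvalues \cite{Siv}. The step that appears to be new is Lemma \ref{lemma:scalar}. It bounds the contribution of each pair by a non-negative expression whose total can be read off from the identity $P^2=P$.

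Section \ref{sec:prel} contains this lemma, and Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:conc} we comment on the remaining gap to \eqref{eq:brouwer}.

\section{Preliminaries}\label{sec:prel}

We need just one auxiliary result.

\begin{lemma}\label{lemma:scalar}
Let $0\le a,b<1$, and let $c\in\mathbb{R}$. Then,
\[
    a+b-2c-1\le ab(1-2c)+\frac{c^2}{1-a}+\frac{c^2}{1-b}.
\]
\end{lemma}
\begin{proof}
Let $s=(1-a)(1-b)$ and $t=1-ab$. Since $s>0$ and $0<t\le 1$, we have
\[
    (1-a)+(1-b)=s+t\ge t^2.
\]
Hence, the right-hand side of the claimed inequality minus its left-hand side equals
\[
    s+2tc+\frac{s+t}{s}\,c^2\ \ge\ s+2tc+\frac{t^2}{s}\,c^2\ =\ \frac{(s+tc)^2}{s}\ \ge\ 0.\qedhere
\]
\end{proof}

\section{Sums of Laplacian eigenvalues and orthogonal projections}\label{sec:proof}

Below, $\binom{V}{2}$ denotes the set of unordered pairs of distinct vertices.

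\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=|V|$. If $k=n$, the eigenvalue sum is the trace of $L(G)$, which is $2|E|\le |E|+\binom{k}{2}$. So, assume $k<n$.

By \eqref{eq:form}, $L(G)$ is positive semi-definite and its kernel contains the constant vectors. Therefore, there is an orthonormal basis $x_1,\ldots,x_n$ of $\mathbb{R}^V$ such that $L(G)x_i=\lambda_i(L(G))x_i$ for all $i$, and $x_n$ is constant. Let
\[
    P=\sum_{i=1}^k x_ix_i^T,
\]
and let $p\in\mathbb{R}^V$ be its diagonal, that is, $p_u=P_{uu}=\sum_{i=1}^k x_i(u)^2$. The matrix $P$ is positive semi-definite, $P^2=P$, and $\sum_{u\in V}p_u=k$. Moreover, $0\le p_u\le 1-x_n(u)^2<1$ for all $u\in V$. Comparing the diagonal entries of $P^2$ and $P$ gives
\begin{equation}\label{eq:row}
    \sum_{v\ne u}P_{uv}^2=p_u(1-p_u)
\end{equation}
for all $u\in V$. As $p_u(1-p_u)\le 1/4$, it follows that $1-2P_{uv}\ge 0$ whenever $u\ne v$.

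Summing \eqref{eq:form} over $x=x_1,\ldots,x_k$, we obtain
\begin{align}
    \sum_{i=1}^k\lambda_i(L(G))-|E|
    &=\sum_{\{u,v\}\in E}\big(p_u+p_v-2P_{uv}-1\big)\notag\\
    &\le\sum_{\{u,v\}\in\binom{V}{2}}p_up_v(1-2P_{uv})
    +\sum_{\{u,v\}\in\binom{V}{2}}\left(\frac{P_{uv}^2}{1-p_u}+\frac{P_{uv}^2}{1-p_v}\right).\label{eq:pairs}
\end{align}
For the inequality, we applied Lemma \ref{lemma:scalar} to each edge, with $(a,b,c)=(p_u,p_v,P_{uv})$, and then added the terms of the non-edges, all of which are non-negative.

To evaluate the first sum in \eqref{eq:pairs}, we sum over all ordered pairs $(u,v)$, subtract the terms with $u=v$, and divide by two. This gives
\[
    \frac12\left(k^2-2p^TPp+\sum_{u\in V}p_u^2(2p_u-1)\right)\le\frac{k^2+k}{2}=\binom{k+1}{2},
\]
since $p^TPp\ge 0$ and $p_u^2(2p_u-1)\le p_u$. By \eqref{eq:row}, the second sum in \eqref{eq:pairs} equals
\[
    \sum_{u\in V}\frac{1}{1-p_u}\sum_{v\ne u}P_{uv}^2=\sum_{u\in V}p_u=k.
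\]
Adding the two contributions completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For the complete graph on $k+1$ vertices, the $k$ largest Laplacian eigenvalues add up to $2|E|=|E|+\binom{k+1}{2}$. Hence, the coefficient $1/2$ of $k^2$ in Theorem \ref{thm:main} is best possible. In particular, the argument above also gives a short solution of \cite[Problem 5.3]{Lew24}, which asked for this coefficient and was first solved in \cite{Lew26}. It does not recover the results of \cite{Lew24} on star arboricity and on the matching number, which are of independent interest.

The inequality \eqref{eq:brouwer} implies the Grone--Merris--Bai theorem by a short argument \cite[Section 4]{KT}. Thus, a positive answer to the next question would also give an elementary proof of that theorem.

\begin{problem}
Can the additive term $k$ in Theorem \ref{thm:main} be removed by replacing Lemma \ref{lemma:scalar} with another inequality in a bounded number of entries of $P$?
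\end{problem}

\begin{thebibliography}{99}

\bibitem{AMR}
N.~Alon, C.~McDiarmid and B.~Reed, \emph{Star arboricity}, Combinatorica \textbf{12} (1992), 375--380.

\bibitem{Bai}
H.~Bai, \emph{The Grone--Merris conjecture}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4463--4474.

\bibitem{BBKL}
A.~Bakshi, A.~Basu, P.~Kothari and A.~Li, \emph{Sharp bounds on the eigenvalues of Kikuchi graphs and applications to Quantum Max Cut}, arXiv:2605.14994 (2026).

\bibitem{BH}
A.~E.~Brouwer and W.~H.~Haemers, \textbf{Spectra of graphs}, Universitext, Springer, New York, 2012.

\bibitem{Fan}
K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{HMT}
W.~H.~Haemers, A.~Mohammadian and B.~Tayfeh-Rezaie, \emph{On the sum of Laplacian eigenvalues of graphs}, Linear Algebra Appl. \textbf{432} (2010), 2214--2221.

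\bibitem{KT}
P.~K.~Kothari and S.~Tudose, \emph{On Brouwer's Laplacian conjecture}, arXiv:2606.12197 (2026).

\bibitem{Lew24}
A.~Lew, \emph{Partition density, star arboricity, and sums of Laplacian eigenvalues of graphs}, arXiv:2410.04563 (2024).

\bibitem{Lew25}
A.~Lew, \emph{Sums of Laplacian eigenvalues and sums of degrees}, arXiv:2508.04209 (2025).

\bibitem{Lew26}
A.~Lew, \emph{An approximate version of Brouwer's Laplacian conjecture}, arXiv:2601.17575 (2026).

\bibitem{Siv}
V.~Sivashankar, \emph{Upper bound on the $k$-th eigenvalue of a graph}, arXiv:2603.28738 (2026).

\end{thebibliography}

\end{document}
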